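# Generic periodicity and exact periods for convex monotone maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Lemmens showed that tangentially stable periodic points of a convex monotone map of $\mathbb R^n$ have periods that are orders of permutations on $n$ letters. They proved global convergence to periodic orbits when the map is nonexpansive and has a fixed point. We show that for *every* convex monotone map, the limit set of almost every bounded orbit consists of periodic points with such a period. If there is a tangentially stable fixed point, almost every bounded orbit converges to a single periodic orbit. Without such a fixed point, convergence can fail on an open set. Global convergence holds exactly when all orbits are bounded. We also determine the possible periods for each polynomial growth rate of the linearization, and show that ergodic measures with no positive Lyapunov exponent are periodic.

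## 1. Introduction

Throughout, $D\subseteq\mathbb R^n$ is open and convex, and $f:D\to D$ is *convex monotone*: each coordinate of $f$ is convex, and $x\le y$ implies $f(x)\le f(y)$. Inequalities are coordinatewise, $\mathbf 1=(1,\dots,1)^T$, and $\|\cdot\|$ is the sup norm or its operator norm. The subdifferential is
$$\partial f(x)=\{P: f(z)-f(x)\ge P(z-x)\text{ for all }z\in D\}.$$
An orbit is *precompact* if its closure is a compact subset of $D$. The limit set of the orbit of $x$ is $\omega(x)$. We write $\mathcal L(n)$ for the set of orders of permutations on $n$ letters, with $\mathcal L(0)=\{1\}$.

We use the terminology of [AGL]. A matrix is *stable* if its powers are bounded. A point $v$ of period $q$ is *tangentially stable* (t-stable) if the directional derivative $(f^q)'_v$ has all its orbits bounded above. At a t-stable fixed point, all matrices in $\partial f(v)$ are stable. Whenever they are, the *critical graph* of $\partial f(v)$ is the union, over $P\in\partial f(v)$, of the graphs of the irreducible diagonal blocks of $P$ with spectral radius $1$. Its *cyclicity* is the lcm, over its strong components, of the gcd of their circuit lengths, and is $1$ for the empty graph. This number is the same at all t-stable fixed points and is then denoted by $c(f)$.

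### Previous results

For convex monotone maps of $\mathbb R^n$ that are sup-norm nonexpansive and have a fixed point, Akian and Gaubert [AG] proved that every orbit converges to a periodic orbit with period in $\mathcal L(n)$. This extends work of Schweitzer and Federgruen [SF] on Markov decision processes. To my knowledge, the best results for general convex monotone maps are the following.

* **[AGL, Theorem 8.6].** If $D$ is downward closed and $f$ has a t-stable fixed point, then the period of every t-stable periodic point divides $c(f)\in\mathcal L(n)$.
* **[AGL, Theorem 9.3].** Suppose that $D=\mathbb R^n$, that $f$ has a fixed point, and that the recession map $x\mapsto\lim_{\lambda\to\infty}f(\lambda x)/\lambda$ has all its orbits bounded above. Then every orbit converges to a Lyapunov stable periodic orbit whose period divides $c(f)$.

The condition on the recession map forces $f$ to be nonexpansive in a polyhedral norm [AGL, Theorem 9.1].

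Without convexity, generic convergence to periodic orbits is known for smooth maps with strongly positive derivatives. This is due to Poláčik and Tereščák [PT]; see Wang and Yao [WY] and Wang, Yao and Zhang [WYZ] for $C^1$ and almost-everywhere versions. Convex monotone maps need be neither smooth nor strongly monotone.

### New results

Let
$$K=\{x\in D:\text{ the orbit of }x\text{ is bounded above}\}.$$
The iterates of $f$ are convex, so $K$ is convex. Its boundary is therefore nowhere dense and has Lebesgue measure zero.

Call $x$ *lower stable* if there are $M_k\in\partial f^k(x)$ with $\sup_k\|M_k\|<\infty$. Every t-stable periodic point is lower stable, and so is every point of $\operatorname{int}K$ with bounded orbit (Lemma 7).

**Theorem 1.** *If $x$ is lower stable and has a precompact orbit, then $f^p$ is the identity on $\omega(x)$ for some $p\in\mathcal L(n)$. Consequently $f^{k+p}(x)-f^k(x)\to0$. In particular, this holds for every precompact orbit that does not start on the boundary of $K$.*

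This requires no fixed point, nonexpansiveness, smoothness or irreducibility, and $D$ need not be downward closed.

**Theorem 2.** *Let $x$ be lower stable with a precompact orbit. The orbit converges to a periodic orbit in each of the following cases.*

* (a) *There is a fixed point $v$ such that all matrices in $\partial f(v)$ are stable. The period then divides the cyclicity of the critical graph of $\partial f(v)$, which is $c(f)$ if $v$ is t-stable.*
* (b) *The set $\omega(x)$ meets $\operatorname{int}K$.*
* (c) *The map $f$ is strongly monotone: $y\le z$ and $y\ne z$ imply $f_i(y)<f_i(z)$ for all $i$.*

Part (a) contains [AGL, Theorem 8.6]. If $D=\mathbb R^n$ and there is a t-stable fixed point, then all orbits are bounded below [AGL, Proposition 3.2]. So almost every orbit either is unbounded above or converges to a periodic orbit whose period divides $c(f)$.

We can also replace the hypotheses of [AGL, Theorem 9.3] by a necessary and sufficient condition.

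**Corollary 3.** *Let $D=\mathbb R^n$. All orbits converge to periodic orbits if and only if all orbits are bounded. In that case $f$ has a t-stable fixed point, and every periodic orbit is Lyapunov stable with period dividing $c(f)$.*

For example, $f(x)=(x_2,\,x_1,\,x_3/2+e^{x_1})$ has bounded orbits but is not nonexpansive in any norm.

The conclusion of Theorem 1 cannot be strengthened to convergence.

**Theorem 4.** *There is a convex monotone map of $\mathbb R^6$ with a nonempty open set of points whose orbits are bounded and whose limit sets are nondegenerate segments of fixed points. The origin is fixed, all matrices in $\partial f(0)$ have spectral radius at most $1$, and at least one of them is stable.*

Next we allow the linearization to grow. A *monodromy matrix* of a point $y$ of period $p$ is a product $A=P_{p-1}\cdots P_0$ with $P_t\in\partial f(f^ty)$. Put
$$\mathcal L_h(n)=\{p_1\cdots p_h:\ p_j\in\mathcal L(n_j),\ n_1+\dots+n_h\le n\},\qquad \mathcal L_0(n)=\{1\}.$$
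Let $\sigma(p)$ be the sum of the prime factors of $p$, counted with multiplicity.

**Theorem 5.** *Let $h\ge1$. The periods of points that have a monodromy matrix with $\|A^k\|=O(k^{h-1})$, over all convex monotone maps in dimension $n$, form exactly the set $\mathcal L_h(n)$. Under the condition $\rho(A)\le1$ on the spectral radius, they form exactly the set $\{p:\sigma(p)\le n\}$. All these periods are realized by piecewise affine maps of $\mathbb R^n$ that are affine near each point of the orbit.*

Thus the largest period with $\rho(A)\le1$ is $3^{n/3}$ when $3\mid n$. By contrast, $\log\max\mathcal L(n)\sim\sqrt{n\log n}$ by Landau's theorem. Since $8\in\mathcal L_2(6)\setminus\mathcal L(6)$, boundedness of $M_k$ in Theorem 1 cannot be relaxed to $\|M_k\|=O(k)$.

**Theorem 6.** *Let $\mu$ be an ergodic invariant probability measure with compact support in $D$. Suppose that some Borel selection $P(y)\in\partial f(y)$ satisfies*
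$$\limsup_{k\to\infty}\frac1k\log\|P(f^{k-1}y)\cdots P(y)\|\le0\quad\text{for $\mu$-almost every }y.$$
*Then $\mu$ is supported on a periodic orbit whose period satisfies $\sigma(p)\le n$.*

The condition on the exponent is needed, as in [AGL, Section 8]. If $R$ is any rotation of $\mathbb R^3$ about the axis $\mathbb R\mathbf1$, then $R+\mathbf1\mathbf1^T$ is nonnegative and acts as $R$ on $\mathbf1^\perp$.

## 2. Preliminaries

We use the following standard facts; see [R, Sections 23–24] and [AGL, Section 2].

* The set $\partial f(x)$ is nonempty, compact and convex, and consists of nonnegative matrices. They are positive if $f$ is strongly monotone.
* It is *rectangular*, that is, the product of the sets of rows $\partial f_i(x)$.
* The graph of $\partial f$ over a compact subset of $D$ is compact.
* We have $f'_x(w)=\max_{P\in\partial f(x)}Pw$, with one matrix attaining all the coordinate maxima. Directional derivatives obey the chain rule.

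We also use two results from [AGL] and one of Flor.

**(F1)** [AGL, Proposition 3.2]. If a fixed point of a convex monotone map has a neighbourhood whose points all have orbits bounded above, then it is Lyapunov stable and t-stable.

**(F2)** [AGL, Theorem 4.6]. A convex rectangular set of stable nonnegative matrices contains a matrix whose critical graph is that of the whole set.

**(F3)** [F]. A nonzero nonnegative idempotent matrix can be written $E=R\Pi$, where $R,\Pi\ge0$ and $\Pi R=I$.

For a sequence of matrices $P_t$, write $P_{k,t}=P_{k-1}\cdots P_t$ and $P_{t,t}=I$. Write $x_t=f^t(x)$. If $P_t\in\partial f(x_t)$, induction gives
$$f^{k-t}(z)-x_k\ge P_{k,t}(z-x_t)\qquad(z\in D,\ k\ge t).\tag{1}$$

**Lemma 7.** *If $x$ is lower stable, there are $P_t\in\partial f(x_t)$ with $\sup_k\|P_{k,0}\|<\infty$. Points of $\operatorname{int}K$ with bounded orbit, and t-stable periodic points, are lower stable.*

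*Proof.* Put $\ell_k=-(f^k)'_x(-\mathbf1)=\min_{M\in\partial f^k(x)}M\mathbf1$. Then $x$ is lower stable exactly when $(\ell_k)$ is bounded. By the chain rule, $\ell_{k+1}=-f'_{x_k}(-\ell_k)=P_k\ell_k$ for some $P_k\in\partial f(x_k)$. Hence $\ell_k=P_{k,0}\mathbf1$, which proves the first assertion.

If $x+\varepsilon\mathbf1\in K$ with $\varepsilon>0$, then $0\le\varepsilon\ell_k\le f^k(x+\varepsilon\mathbf1)-x_k$. So $(\ell_k)$ is bounded when $(x_k)$ is. If $x$ is t-stable with period $q$, then $\ell_{kq}\le((f^q)'_x)^k(\mathbf1)$ is bounded. The $P_k$ are bounded too, so the whole sequence $(\ell_k)$ is bounded. ∎

For the inductions below we need a more flexible setting. Let $\Omega\subset\mathbb R^n$ be compact and let $f:\Omega\to\Omega$ be continuous and onto. A nonnegative matrix $P$ *supports $f$ at $y\in\Omega$* if
$$f(z)-f(y)\ge P(z-y)\qquad(z\in\Omega).$$
Products of supporting matrices along an orbit support the iterates, as in (1).

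Coordinates that are constant on $\Omega$ can be *deleted*: project $\Omega$ onto the set $N$ of remaining coordinates and replace $P$ by its principal submatrix $P_{NN}$. The support inequalities are preserved. Products of the new matrices are entrywise at most the corresponding submatrices of the old products.

## 3. A permutation of coordinate functions

Let $f$ be a homeomorphism of a compact set $\Omega\subset\mathbb R^n$. For a nonconstant continuous function $\psi$ on $\Omega$, put
$$[\psi]=\frac{\psi-\min\psi}{\max\psi-\min\psi}.$$
Let $\mathcal X$ be the set of the functions $[z_j]$, where $z\mapsto z_j$ ranges over the coordinates that are nonconstant on $\Omega$. Let
$$\mathcal Y=\{\psi\in\mathcal X:\ \psi\circ f^{-r}\in\mathcal X\text{ for all }r\ge0\}.$$
Composition with $f^{-1}$ maps $\mathcal Y$ injectively into itself, so it permutes $\mathcal Y$. Let $\nu(\Omega)=|\mathcal Y|\le n$, and let $p(\Omega)\in\mathcal L(\nu(\Omega))$ be the order of this permutation.

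**Lemma 8.** *Fix $y\in\Omega$, a set $S$ of coordinates, and a nonnegative idempotent $S\times S$ matrix $E$. Put $w_r(z)=f^r(z)-f^r(y)$. Suppose that for each $r\ge0$ there are a set $S_r$ of coordinates and nonnegative matrices $F_r,G_r$ such that, for all $z\in\Omega$,*
$$G_rF_r=E,\qquad w_r(z)_{S_r}\ge F_r\,w_0(z)_S,\qquad w_0(z)_S\ge G_r\,w_r(z)_{S_r}.\tag{2}$$
*Then $(f^s(y)-y)_S\ge0$ for every multiple $s$ of $p(\Omega)$.*

*Proof.* By (2), $w_0(z)_S\ge Ew_0(z)_S$. This settles the case $E=0$. Otherwise write $E=R\Pi$ as in (F3) and put $\varphi(z)=\Pi w_0(z)_S$. Then
$$w_0(z)_S\ge R\varphi(z).\tag{3}$$

Fix $r$. The vector $e(z)=w_r(z)_{S_r}-F_rR\varphi(z)$ is nonnegative by (2) and (3). Since $(\Pi G_r)(F_rR)=\Pi ER=I$,
$$0\le\Pi G_r\,e(z)\le\varphi(z)-\varphi(z)=0.$$

Fix a component $\varphi_a$ of $\varphi$. The nonnegative matrices $\Pi G_r$ and $F_rR$ have product $I$. So there is an index $j$ with $(\Pi G_r)_{aj}>0$ and $(F_rR)_{ja}>0$, and necessarily $(F_rR)_{jb}=0$ for $b\ne a$. For this $j$ we have $e_j\equiv0$, that is,
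$$f^r(z)_j-f^r(y)_j=(F_rR)_{ja}\,\varphi_a(z)\qquad(z\in\Omega).$$
If $\varphi_a$ is nonconstant, this says that $[\varphi_a]\circ f^{-r}=[z_j]\in\mathcal X$. As $r$ is arbitrary, $[\varphi_a]\in\mathcal Y$.

Thus every component of $\varphi$, constant or not, is invariant under $f^s$. Hence $\varphi(f^sy)=\varphi(y)=0$, and (3) gives the result. ∎

## 4. Proof of Theorem 1

Take $P_t$ from Lemma 7, and put $\ell_t=P_{t,0}\mathbf1$ and $\Lambda=\sup_t\|\ell_t\|$. Let $\Omega=\omega(x)$, so that $f(\Omega)=\Omega$. Let $d$ be the diameter of the orbit closure, and let $N$ be the set of coordinates that are nonconstant on $\Omega$. We may assume $N\ne\emptyset$.

The hypothesis bounds only the products that start at time $0$. We first obtain a bound for all starting times.

**Step 1. There is a constant $\Gamma$ such that**
$$(P_{k,t})_{ij}\le\Gamma\qquad(k\ge t\ge0,\ 1\le i\le n,\ j\in N).\tag{4}$$

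For $z\in\Omega$, (1) gives $x_t-f^t(z)\le P_{t,0}(x-z)\le d\ell_t$. Since $f^t(\Omega)=\Omega$,
$$z-x_t+d\ell_t\ge0\qquad(z\in\Omega).\tag{5}$$
By (1) again,
$$P_{k,t}(z-x_t+d\ell_t)\le f^{k-t}(z)-x_k+d\ell_k\le d(1+\Lambda)\mathbf1 .$$
Given $j\in N$, choose $z\in\Omega$ maximizing $z_j$. Applying (5) to a minimizer shows that the $j$-th entry of the nonnegative vector $z-x_t+d\ell_t$ is at least $\max_\Omega z_j-\min_\Omega z_j>0$. This proves (4).

**Step 2. There are $t_j\to\infty$ with $f^{t_j}\to\mathrm{id}$ uniformly on $\Omega$.**

Let $y\in\Omega$. Choose times $s_j\to\infty$ such that $x_{s_j}\to y$ and $P_{s_j+t}$ converges for each $t\ge0$. The limits lie in $\partial f(f^ty)$. Now delete the coordinates outside $N$. By (4), we obtain matrices $Q_t$ that support $f|_\Omega$ at $f^ty$, and every product $Q_{k,t}$ has entries at most $\Gamma$. Hence
$$f^k(y)-f^k(z)\le Q_{k,0}(y-z)\le n\Gamma\|y-z\|\mathbf1\qquad(z\in\Omega).$$
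Exchanging $y$ and $z$ shows that all iterates are $n\Gamma$-Lipschitz on $\Omega$.

We finish with the usual recurrence argument for equicontinuous maps. By Arzelà–Ascoli, some subsequence $f^{k_j}$ converges uniformly on $\Omega$. We may assume that $t_j=k_{j+1}-k_j\to\infty$. By surjectivity,
$$\sup_\Omega\|f^{t_j}-\mathrm{id}\|=\sup_\Omega\|f^{k_{j+1}}-f^{k_j}\|\to0.$$
In particular $f|_\Omega$ is injective, hence a homeomorphism.

**Step 3. Construction of an idempotent.**

Fix $y\in\Omega$ and its matrices $Q_t$. Pass to a subsequence of $(t_j)$ along which $H_t=\lim_jQ_{t_j,t}$ exists for all $t$. In the notation of Lemma 8, we have $w_{t_j+r}\to w_r$ for each $r$. Therefore
$$H_t=H_kQ_{k,t}\quad(k\ge t),\qquad w_0\ge H_tw_t .$$
Pass to a further subsequence along which
$$G_r=\lim_jH_{t_j+r},\qquad F_r=\lim_jQ_{t_j+r,\,t_j}$$
exist for all $r\ge0$, and put $E=G_0$.

Letting $j\to\infty$ in $H_t=H_{t_j}Q_{t_j,t}$ gives $H_t=EH_t$. Taking $t=t_j\to\infty$ then gives $E=E^2$. Next let $j\to\infty$ in
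$$H_{t_j}=H_{t_j+r}Q_{t_j+r,\,t_j},\qquad w_{t_j+r}\ge Q_{t_j+r,\,t_j}\,w_{t_j},\qquad w_0\ge H_{t_j+r}\,w_{t_j+r}.$$
This gives (2) with $S=S_r=N$. By Lemma 8, $f^p(y)\ge y$, where $p=p(\Omega)\in\mathcal L(n)$ does not depend on $y$.

It follows that $y\le f^p(y)\le f^{pt_j}(y)$. Moreover,
$$\sup_\Omega\|f^{pt_j}-\mathrm{id}\|\le p\sup_\Omega\|f^{t_j}-\mathrm{id}\|\to0,$$
so $f^p(y)=y$.

Finally, $f^p(x_k)-x_k\to0$ by continuity and precompactness. The last assertion of the theorem follows from Lemma 7. ∎

## 5. Convergence

### Proof of Theorem 2(a)

Let $C$ be the node set of the critical graph of $\partial f(v)$, let $c$ be its cyclicity, and let $U$ be the complement of $C$. We show that $(x_{kc})_k$ converges. The comparison with a critical matrix in Step 1 follows [AG, AGL].

**Step 1. For each $r\ge0$, the sequence $(x_{kc+r})_C$ converges.**

Take $M\in\partial f(v)$ as in (F2). By Perron–Frobenius theory and stability, its eigenvalues of modulus one are semisimple $c$-th roots of unity. So $M^{kc}$ converges to a matrix $E\ge0$ with $EM^c=E=E^2$. The $c$-th power of a critical block is a direct sum of primitive matrices of spectral radius $1$. Hence $E_{ii}>0$ for $i\in C$.

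Put $w_k=x_{kc+r}-v$. Then $w_{k+j}\ge M^{jc}w_k$. So $Ew_k$ increases to a finite limit $e$, with $Ee=e$. Every limit point $w$ of $(w_k)$ satisfies $w\ge Ew_k$ for all $k$, and hence $w\ge e$. It also satisfies $Ew=e$. Thus $E(w-e)=0$ with $w-e\ge0$, which forces $w_C=e_C$.

**Step 2. The case $x\in\operatorname{int}K$.**

We may assume $U\neq\emptyset$. Write $x=(1-\theta)x'+\theta v$ with $x'\in K$ and $0<\theta<1$. By convexity,
$$x_s\le(1-\theta)x'_s+\theta v\qquad(s\ge0).\tag{6}$$
In particular, the orbit $(x'_s)$ is bounded below as well as above.

Let $b$ be a limit point of $(x_{kc})$, and put $b_t=f^t(b)$. Put $\tau=pc$, with $p$ from Theorem 1, so that $b_{t+\tau}=b_t$. Choose $B_t\in\partial f(b_t)$ with $B_{t+\tau}=B_t$, and let
$$A=(B_{\tau-1})_{UU}\cdots(B_0)_{UU}.$$
We claim that $\rho(A)<1$.

Choose $s_j\to\infty$ such that $x_{s_j}\to b$ and $x'_{s_j+t}\to a_t\in\mathbb R^n$ for all $t\ge0$. Then $a_{t+1}-b_{t+1}\ge B_t(a_t-b_t)$. Put
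$$g_t=(1-\theta)a_t+\theta v-b_t,\qquad \delta_t=v-b_{t+1}-B_t(v-b_t).$$
The sequence $g_t$ is bounded, and it is nonnegative by (6). The sequence $\delta_t$ is nonnegative and $\tau$-periodic. They satisfy
$$g_{t+1}\ge B_tg_t+\theta\delta_t .$$

Suppose that $\rho(A)=\beta^\tau$ with $\beta\ge1$. Let $q_\tau\ge0$ be a left Perron vector of $A$, and put $q_t=\beta^{-1}q_{t+1}(B_t)_{UU}$ for $0\le t<\tau$. Then $q_0=q_\tau$. Extend these row vectors periodically in $t$, and by zero on $C$. We have $q_{t+1}B_t\ge q_t$, so
$$q_{t+1}g_{t+1}\ge q_tg_t+\theta\,q_{t+1}\delta_t .$$
Boundedness and periodicity force $q_{t+1}\delta_t=0$ for all $t$.

Thus $(\delta_t)_i=0$ whenever $(q_{t+1})_i>0$. In that case the affine minorant of $f_i$ at $b_t$ given by the row $(B_t)_i$ also touches $f_i$ at $v$. So $(B_t)_i\in\partial f_i(v)$.

Let $q=\sum_{t=0}^{\tau-1}q_{t+1}$. Define $Q\in\partial f(v)$ row by row. If the $i$-th entry of $q$ is positive, row $i$ is the average of the rows $(B_t)_i$, $0\le t<\tau$, with weights proportional to $(q_{t+1})_i$. Otherwise it is any element of $\partial f_i(v)$. Then
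$$qQ=\sum_{t=0}^{\tau-1}q_{t+1}B_t\ge q.$$
Since $q$ is nonzero and supported on $U$, we get $\rho(Q_{UU})\ge1$. The stable matrix $Q$ therefore has a critical node in $U$. This contradicts the definition of $U$ and proves the claim.

Let $b'$ be any other limit point of $(x_{kc})$. By Step 1, $f^t(b')-b_t$ vanishes on $C$ for every $t$. Since $f^\tau(b')=b'$, the subgradient inequalities give
$$(b'-b)_U\ge A^k(b'-b)_U\to0.$$
So $b'\ge b$. By symmetry $b'=b$.

**Step 3. The general case.**

For small $\varepsilon>0$, monotonicity gives $x-\varepsilon\mathbf1\in\operatorname{int}K$. With $\Lambda$ as in Section 4, (1) gives
$$x_k-\varepsilon\Lambda\mathbf1\le f^k(x-\varepsilon\mathbf1)\le x_k\qquad(k\ge0).$$
So the orbit of $x-\varepsilon\mathbf1$ is precompact for small $\varepsilon$, and Lemma 7 and Step 2 apply to it. Hence $(x_{kc})$ is a uniform limit of convergent sequences, and it converges. ∎

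### Proof of Theorem 2(b) and (c)

Let $p$ be given by Theorem 1.

(b) A point $b\in\omega(x)\cap\operatorname{int}K$ is a Lyapunov stable fixed point of $f^p$, by (F1). It is a limit point of $(x_{kp+r})_k$ for some $r$. By Lyapunov stability, this sequence converges to $b$.

(c) We use the notation of Section 4 and may assume $N\ne\emptyset$. By compactness, all entries of all $P_t$ are at least some $\kappa>0$. Applying (4) to $P_{k,t-1}=P_{k,t}P_{t-1}$ gives $\|P_{k,t}\|\le\Gamma/\kappa$ for $k\ge t\ge1$. For any limit point $b$ of $(x_{kp})$, (1) now gives
$$x_{kp}-b\le(\Gamma/\kappa)\,\|x_{tp}-b\|\,\mathbf1\qquad(k\ge t\ge1).$$
Hence every limit point is at most $b$. As $b$ is arbitrary, there is only one. ∎

### Proof of Corollary 3

Necessity is clear. Suppose that all orbits are bounded. Then $K=\mathbb R^n$ and every point is lower stable, so Theorem 1 provides a periodic orbit. Its coordinatewise minimum $m$ satisfies $f(m)\le m$. The bounded decreasing sequence $f^k(m)$ therefore converges to a fixed point. By (F1), applied to the iterates of $f$, all periodic points are Lyapunov stable and t-stable. Theorem 2(a) completes the proof. ∎

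## 6. An open set of nonconvergent bounded orbits

We prove Theorem 4. In the construction, two variables $y_0,y_1$ pass an ever smaller quantity back and forth. A variable $z$ accumulates it and is repeatedly drained to zero. Three further variables act as clocks.

**The map.** Let $\varepsilon_0$ be a sufficiently small negative power of $2$, and put
$$\varepsilon_{k+1}=\varepsilon_k^4,\qquad\lambda_k=1-\varepsilon_k,\qquad t_k=\varepsilon_k^{-2}.$$
For integers $t\ge0$, define
$$a_i(t)=64\sum_{\substack{k\ge1\\ k\equiv i\ (\mathrm{mod}\ 2)}}\varepsilon_k^2\lambda_k^t\quad(i=0,1),\qquad a_2(t)=\frac14\sum_{k\ge1}\varepsilon_k\lambda_k^t .$$
For $i=0,1,2$, let $\gamma_i:\mathbb R\to\mathbb R$ interpolate linearly the values
$$\gamma_i(-a_i(t-1))=-a_i(t)\qquad(t\ge t_0).$$
Make it constant to the left of $-a_i(t_0-1)$, and put $\gamma_i(s)=s$ for $s\ge0$. The differences $a_i(t)-a_i(t+1)$ are positive and decreasing, and they are log-convex in $t$ by Cauchy–Schwarz. So the successive slopes of $\gamma_i$ are nondecreasing and lie in $[0,1]$. Hence $\gamma_i$ is convex and nondecreasing.

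The function
$$\phi(s)=\max\Big\{0,\ \sup_{k\ge1}\varepsilon_k^3(s-\varepsilon_k^2)\Big\}$$
is also convex and nondecreasing. The terms of index less than $k$ are negative for $s\le2\varepsilon_k$, so
$$\varepsilon_k^3(s-\varepsilon_k^2)\le\phi(s)\le\varepsilon_k^3s\qquad(0\le s\le2\varepsilon_k).\tag{7}$$

Define a convex monotone map $f$ in the variables $(s_0,s_1,s_2,y_0,y_1,z)$ by
$$\begin{aligned}
s_i&\mapsto\gamma_i(s_i)&&(i=0,1,2),\\
y_i&\mapsto\max\{y_i+\gamma_i(s_i),\ \phi(y_{1-i})\}&&(i=0,1),\\
z&\mapsto\max\{0,\ z+y_0+y_1+\gamma_2(s_2)\}.
\end{aligned}$$
The origin is fixed. By (7), $\phi'(0)=0$. So every matrix in $\partial f(0)$ is lower triangular with diagonal entries in $[0,1]$. One of them is the stable matrix $\operatorname{diag}(1,1,1,0,0,0)$.

Label the initial time $t_0$, and start anywhere in the open set
$$s_i<-a_i(t_0-1)\ \ (i=0,1,2),\qquad\varepsilon_1<y_1<2\varepsilon_1,\qquad0<y_0<2\varepsilon_2,\qquad z>0 .$$
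Then $\gamma_i(s_i(t))=-a_i(t)$ for all $t\ge t_0$, and $y_0,y_1,z$ remain nonnegative.

**The variables $y_0,y_1$.** Call the interval $t_{k-1}\le t\le t_k$ the $k$-th epoch. In it write $\varepsilon=\varepsilon_k$ and $\lambda=\lambda_k$, so that $t_{k-1}=\varepsilon^{-1/2}$. For $i\in\{0,1\}$ with $i\equiv k\pmod 2$, write $(Y,a)=(y_i,a_i)$ and $(Y',a')=(y_{1-i},a_{1-i})$.

During this epoch, $\lambda_j^t\le\exp(-\varepsilon^{-1/4})$ for $j<k$. Therefore
$$a(t)=64\varepsilon^2\lambda^t+O(\varepsilon^8),\qquad a'(t)=O(\varepsilon^8),\qquad a_2(t)=\tfrac14\varepsilon\lambda^t+O(\varepsilon^4).$$
The error terms are nonnegative and their constants are absolute. So one choice of $\varepsilon_0$ makes the estimates below valid for all $k$.

Put $\kappa_1=1$ and $\kappa_{k+1}=\kappa_k-2\varepsilon_k$, so that $\kappa_k\ge3/4$. We claim that at time $t_{k-1}$,
$$\kappa_k\varepsilon\le Y\le2\varepsilon,\qquad Y'\le2\varepsilon^4.\tag{8}$$
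This holds for $k=1$. Assume it for $k$. By (7), both upper bounds persist throughout the epoch, and
$$Y(t+1)\le\max\{Y(t)-a(t),\,2\varepsilon^{16}\}.$$
During the first $1/(16\varepsilon)$ steps we have $\lambda^t\ge1/2$, so $a(t)\ge32\varepsilon^2$. Hence $Y\le2\varepsilon^{16}$ from the end of those steps until time $t_k$.

On the other hand, $Y'(t_{k-1}+1)\ge(\kappa_k-\varepsilon)\varepsilon^4$ by (7). Over the rest of the epoch, $Y'$ loses at most $t_k\,O(\varepsilon^8)\le\varepsilon^5$. So $Y'(t_k)\ge\kappa_{k+1}\varepsilon_{k+1}$. This proves (8) for $k+1$, where the roles of $Y$ and $Y'$ are exchanged.

**The variable $z$.** Summing over $t_{k-1}\le t<t_k$, we obtain
$$\sum(y_0+y_1)\le\frac18+O(\varepsilon^2)\le\frac17,\qquad\sum a_2\ge\frac{\lambda^{t_{k-1}}-\lambda^{t_k}}4\ge\frac15 .$$
If $z$ vanishes during the epoch, then $z(t_k)\le1/7$. If it does not, then $z(t_k)\le z(t_{k-1})-2/35$. In both cases $z\le z(t_{k-1})+1/7$ throughout the epoch. So $z$ is bounded and vanishes infinitely often.

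During the first $1/(512\varepsilon)$ steps of the epoch we have $a\le128\varepsilon^2$, so $Y\ge\varepsilon/2$, while $a_2\le\varepsilon/3$. Hence $z$ rises by at least $1/3072$ over these steps, in every epoch.

Thus $\liminf z=0<\limsup z<\infty$. The other five variables tend to $0$, and so does $z(t+1)-z(t)$. The limit set is therefore $\{0\}^5\times[0,\limsup z]$, which consists of fixed points. ∎

## 7. Proof of Theorem 5

### Restriction on the periods

Let $\Omega\subset\mathbb R^n$ be the orbit of a point $y$ of period $p$. Let $P_t$ support $f|_\Omega$ at $f^ty$, with $P_{t+p}=P_t$, and put $A=P_{p,0}$. We prove by induction on $h\ge0$ that
$$\|A^k\|=o(k^h)\quad\Longrightarrow\quad p\in\mathcal L_h(n).$$

If $h=0$, then $z-y\ge A^k(z-y)\to0$ for $z\in\Omega$, so $y$ is the least element of $\Omega$. Since $f(z)-f(y)\ge P_0(z-y)\ge0$, so is $f(y)$. Thus $p=1$.

Let $h\ge1$. By the Jordan form, $\|A^k\|=O(k^{h-1})$, and each row of $A^k$ either stays bounded or tends to infinity in norm. Let $S$ be the set of indices of the bounded rows. If $i\in S$ and $(A^k)_{ij}>0$, then $j\in S$. So the rows of $A^k$ indexed by $S$ vanish outside $S$.

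Put $p_1=p(\Omega)$ and $\nu=\nu(\Omega)$. Then $p_1$ divides $p$, because $f^p$ is the identity on $\Omega$. We claim that
$$(f^s(y)-y)_S\ge0\quad\text{whenever }p_1\mid s.\tag{9}$$

We may assume $S\neq\emptyset$. The matrix $A_{SS}$ is nonnegative and stable. So for some $c\ge1$, the powers $(A_{SS})^{kc}$ converge to an idempotent $E\ge0$.

Given $r\ge0$, let $S_r$ index the rows of $P_{r,0}$ that vanish outside $S$, and put $F_r=(P_{r,0})_{S_rS}$. For $kcp\ge r$ we have $P_{kcp,r}P_{r,0}=A^{kc}$. So the rows of $P_{kcp,r}$ indexed by $S$ vanish outside $S_r$. Fix $k_0$ with $k_0cp\ge r$. Then
$$(P_{kcp,r})_{SS_r}=(A_{SS})^{(k-k_0)c}\,(P_{k_0cp,r})_{SS_r}$$
converges, as $k\to\infty$, to a matrix $G_r$ with $G_rF_r=E$. The support inequalities for $P_{r,0}$ and $P_{kcp,r}$ give the rest of (2). Lemma 8 now proves (9).

Let $\Omega'$ be the orbit of $y$ under $f^{p_1}$, which has period $p/p_1$. The matrices $P'_t=P_{(t+1)p_1,\,tp_1}$, $0\le t<p/p_1$, support $f^{p_1}$ along $\Omega'$. Let $\Delta$ be the diagonal matrix with entries $0$ on $S$ and $1$ elsewhere. By (9), $P'_0\Delta$ also supports $f^{p_1}|_{\Omega'}$ at $y$. Replacing $P_0'$ by $P_0'\Delta$ changes the product around the orbit to $A\Delta$.

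For each $\eta>0$, the definition of $S$ provides $j$ with $\Delta\mathbf1\le\eta A^j\mathbf1$. Then, for $k\ge1$,
$$(A\Delta)^k\mathbf1\le A^k\Delta\mathbf1\le\eta A^{k+j}\mathbf1 .$$
As $\eta$ is arbitrary, $\|(A\Delta)^k\|=o(k^{h-1})$.

The $\nu$ functions in $\mathcal Y$ come from $\nu$ distinct coordinates, and these are constant on $\Omega'$. Delete them and apply the induction hypothesis. This gives $p/p_1\in\mathcal L_{h-1}(n-\nu)$, trivially so if $\nu=n$. Since $p_1\in\mathcal L(\nu)$, we conclude that $p\in\mathcal L_h(n)$.

### Realization

We build a counter with $h$ digits. Let $T_j$ be an $n_j\times n_j$ permutation matrix of order $p_j$. Let $a_j$ be a $0$–$1$ vector with exactly one $1$ in each cycle of $T_j$. Its orbit $O_j$ under $T_j$ has $p_j$ elements.

Write $x=(x^1,\dots,x^h)$ in blocks, and put $x^{<j}=(x^1,\dots,x^{j-1})$ and $W_j=O_1\times\dots\times O_{j-1}$. For $w\in W_j$, let $T_{j,w}=T_j$ if $w=(a_1,\dots,a_{j-1})$, and $T_{j,w}=I$ otherwise. Define the $j$-th block of $f(x)$ as the coordinatewise maximum
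$$\max_{w\in W_j}\Big(T_{j,w}\,x^j+2\langle w,\ x^{<j}-w\rangle\mathbf1\Big).$$
For $j=1$ this means $T_1x^1$. If $\sum n_j<n$, send the remaining coordinates to $0$. The map is convex, monotone and piecewise affine.

All vectors in $W_j$ have the same number of ones. So at a point $x\in O_1\times\dots\times O_h$, the term $w=x^{<j}$ has entries at least $0$, and every other term has entries at most $-1$. Thus $f$ is affine near $x$, and block $j$ advances exactly when $x^{<j}=(a_1,\dots,a_{j-1})$.

By induction on $j$, the first $j$ blocks run through a single cycle of length $p_1\cdots p_j$. The Jacobians along the orbit are block triangular, with $h$ permutation matrices on the diagonal. The same is then true of $A$, so $\|A^k\|=O(k^{h-1})$.

### The condition $\rho(A)\le1$

By the Jordan form, $\rho(A)\le1$ holds exactly when $\|A^k\|=O(k^{h-1})$ for some $h$. It remains to identify $\bigcup_h\mathcal L_h(n)$.

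We have $\sigma(ab)=\sigma(a)+\sigma(b)$ and $\sigma(a)\le a$. The order of a permutation divides the product of its cycle lengths. Hence $\sigma\le n$ on each $\mathcal L_h(n)$. Conversely, every prime $q$ lies in $\mathcal L(q)$. So every $p$ with $\sigma(p)\le n$ lies in some $\mathcal L_h(n)$. ∎

## 8. Proof of Theorem 6

Let $\Omega=\operatorname{supp}\mu$, so that $f(\Omega)=\Omega$. Apart from the exponent condition, we use only that $f|_\Omega$ is continuous and that $P(y)$ supports it at $y$. We prove this more general statement by induction on $n$, the case $n=0$ being trivial. In this section we write $u(i)$ for the $i$-th entry of a vector $u$.

Let $m$ be the coordinatewise infimum of $\Omega$. For $z\in\Omega$ we have $f(z)-f(y)\ge P(y)(m-y)$. Minimizing each coordinate over $z$ gives
$$0\le f(y)-m\le P(y)(y-m).\tag{10}$$
If $\mu(\{m\})>0$, then $m$ is fixed by (10), and $\mu=\delta_m$ by ergodicity. So assume $\mu(\{m\})=0$.

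**Step 1. A stationary Markov chain on the coordinates.**

Let $\mathbf y=(y_t)_{t\in\mathbb Z}$ be the stationary process with $y_t\sim\mu$ and $y_{t+1}=f(y_t)$, and let $\vartheta$ be the shift. Put $u_t=y_t-m$ and $P_t=P(y_t)$. Almost surely, all $u_t$ are nonzero. When $u_{t+1}(i)>0$, define
$$\kappa_t(i)=\frac{(P_tu_t)(i)}{u_{t+1}(i)},\qquad Q_t(i,j)=\frac{P_t(i,j)\,u_t(j)}{(P_tu_t)(i)} .$$
By (10), $\kappa_t(i)\ge1$, and $Q_t(i,\cdot)$ is a probability vector supported on $\{j:u_t(j)>0\}$. Let the other rows of $Q_t$ be zero.

Consider the measurable probability row vectors $\alpha(\mathbf y)$ supported on $\{j:u_0(j)>0\}$. They form a nonempty, convex, weakly compact subset of $L^2$. The bounded linear map $\alpha\mapsto(\alpha\circ\vartheta)Q_0$ preserves this set, so it has a fixed point $\alpha$ by the Markov–Kakutani theorem.

Given $\mathbf y$, let $(J_t)_{t\in\mathbb Z}$ be the Markov chain, running backwards in time, with marginals $\alpha\circ\vartheta^t$ and transition matrix $Q_t$ from $J_{t+1}$ to $J_t$. The joint process $(y_t,J_t)$ is stationary, and $u_t(J_t)>0$ almost surely.

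**Step 2. Almost surely $\kappa_0(J_1)=1$.**

Expanding the matrix product over paths gives
$$\mathbb E\Big[\prod_{t=0}^{k-1}\kappa_t(J_{t+1})\ \Big|\ \mathbf y,J_k\Big]\le\frac{(P_{k,0}u_0)(J_k)}{u_k(J_k)} .$$
The denominator is positive and its law does not depend on $k$. So by the exponent hypothesis, for each $\eta>0$ the right side is at most $e^{\eta k}$ with probability tending to $1$. The conditional Markov inequality then shows that
$$\frac1k\sum_{t=0}^{k-1}\log\kappa_t(J_{t+1})\to0\quad\text{in probability}.$$
The summands are nonnegative and identically distributed. Truncating them at $1$ and taking expectations shows that they vanish almost surely.

**Step 3. A cycle of coordinate functions.**

Let $z\sim\mu$ be independent of the process, and put
$$W_0=\frac{(y_0-z)(J_0)}{u_0(J_0)},\qquad W_1=\frac{(y_1-f(z))(J_1)}{u_1(J_1)} .$$
These variables have the same law and are at most $1$.

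We have $y_1-f(z)\le P_0(y_0-z)$, and $(y_0-z)(j)\le0$ whenever $u_0(j)=0$. With Step 2, this gives $W_1\le\mathbb E[W_0\mid\mathbf y,z,J_1]$, where the conditional expectation is a finite sum. By Jensen's inequality,
$$e^{W_1}\le\exp\mathbb E[W_0\mid\mathbf y,z,J_1]\le\mathbb E[e^{W_0}\mid\mathbf y,z,J_1].$$
The two outer terms have the same finite mean, so both inequalities are equalities almost surely. Strict convexity gives $W_0=W_1$ almost surely.

By Fubini's theorem and continuity, for almost every $(\mathbf y,J_0,J_1)$ this equality holds for all $z\in\Omega$. The coordinates $J_0$ and $J_1$ are nonconstant on $\Omega$, since $u_t(J_t)>0$. With the normalization of Section 3 we obtain
$$[z_{J_1}]\circ f=[z_{J_0}].$$

Thus $\psi\mapsto\psi\circ f$ maps the finite nonempty set $\{[z_j]:\Pr(J_0=j)>0\}$ into itself. It has a cycle, of length $l\ge1$ say. This gives $l$ distinct coordinates that are invariant under $f^l$ on $\Omega$.

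**Step 4. Induction.**

Since $\mu$ is ergodic, $\mu=\frac1l\sum_{j=0}^{l-1}f^j_*\mu'$ for some measure $\mu'$ that is ergodic for $f^l$. As $\mu'\le l\mu$, the exponent hypothesis passes to $\mu'$ and the $l$-step products.

The $l$ invariant coordinates are constant on $\operatorname{supp}\mu'$, and we delete them. By induction, $\operatorname{supp}\mu'$ is a periodic orbit of $f^l$ whose period $p'$ satisfies $\sigma(p')\le n-l$. Therefore $\Omega$ is a periodic orbit of $f$ whose period $p$ divides $lp'$, and
$$\sigma(p)\le\sigma(l)+\sigma(p')\le n .\qquad∎$$
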